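\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathptmx,amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{hyp}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand*\dd{\mathop{}\!\mathrm{d}}
\renewcommand{\div}{\operatorname{div}}

\title{The Vlasov-Poisson System for Ions from Two Species of Particles\\ and from Planar Point Charges}
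\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Vlasov-Poisson system for ions rests on two approximations: a mean-field description of the ions and the Maxwell-Boltzmann law for the electrons. Earlier derivations from particles assume the second. In dimension two and higher they also truncate the Coulomb force at a fixed negative power of the particle number $N$.

We derive the system from $N$ Newtonian ions and $N$ inertialess Brownian electrons, as $N$ tends to infinity and the electron relaxation time tends to zero. No relation between these parameters is imposed, no noise acts directly on the ions, and the electrons may start far from equilibrium. Marginals converge in total variation, with a rate, on every bounded time interval. In two dimensions the estimates are uniform in the cut-off radius, which may be arbitrarily small. In three dimensions they hold for radii down to a constant multiple of $N^{-1/3}$.

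We also prove the mean-field limit for exact point ions with Maxwell-Boltzmann electrons in two dimensions. This settles the planar case of a problem stated by Griffin-Pickering. The proofs compare the $N$-particle law with a corrected Gibbs density by means of a truncated entropy of R\'enyi type.
\end{abstract}

\section{Introduction}

On the time scale of the ions, the electrons of a dilute plasma are commonly replaced by a continuum in thermal equilibrium. The resulting kinetic model is the Vlasov-Poisson system for ions. On the flat torus it takes the form
\begin{equation}\label{eq:vpme}
\begin{cases}
\partial_t \bar f+v\cdot\nabla_x\bar f-\nabla\bar\Phi\cdot\nabla_v\bar f=0,\\
-\Delta\bar\Phi=\bar\rho-e^{\bar\Phi},\qquad \bar\rho=\int_{\R^d}\bar f\dd v,\\
\bar f|_{t=0}=f_0,
\end{cases}\qquad (x,v)\in\TT^d\times\R^d .
\end{equation}
Here $\bar f$ is the density of ions in phase space and $e^{\bar\Phi}$ is the density of electrons. The first equation neglects the discreteness of the charges, and the second postulates the Maxwell-Boltzmann law. The purpose of this article is to obtain both equations from a system in which the electrons, like the ions, are particles.

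\paragraph{The Massless Electrons Model.}
The law $e^{\bar\Phi}$ expresses the fact that electrons relax much faster than ions move. Its justification has been studied at the level of partial differential equations, starting from kinetic models with Boltzmann \cite{BGNS}, Fokker-Planck \cite{Herda} or Landau \cite{FG} collisions. Global well-posedness of \eqref{eq:vpme} for $d=2,3$ is due to Griffin-Pickering and Iacobelli \cite{GPI21}.

\paragraph{Mean-Field Limits with Coulomb Forces.}
For Lipschitz pair forces the mean-field limit goes back to \cite{BH,Dob}. It was extended to weakly singular forces in \cite{HJ}, to bounded forces in \cite{JW}, and to locally square-integrable forces in \cite{BDJ}. Duerinckx and Jabin \cite{DJ} recently derived the two-dimensional Vlasov-Poisson system for electrons from point charges, by a duality method for pair interactions. In three dimensions, deterministic derivations use a cut-off, of radius $N^{-1/3+\eta}$ in \cite{LP} and $N^{-5/12+\eta}$ in \cite{FHP}, where $\eta>0$ is arbitrary. With noise on every particle, Feng and Wang \cite{FW} treat the three-dimensional Coulomb force for short times, and Nam and Nguyen \cite{NN} treat all weaker singularities with vanishing noise.

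For the ion model, the limit was proved in dimension one by Han-Kwan and Iacobelli \cite{HKI}. In higher dimensions it was proved with cut-off radius $N^{-1/(d(d+2))+\eta}$ in \cite{GPI20}, and with radius $N^{-1/d+\eta}$ by Griffin-Pickering \cite{GP}, who states the case of point ions as an open problem. In all three works the Maxwell-Boltzmann law is part of the microscopic model. We know of no earlier derivation of \eqref{eq:vpme} from two species of particles.

\paragraph{An Entropy Approach for Two Time Scales.}
Comparison of trajectories, as in \cite{LP,GP}, is poorly suited to electrons whose drift has size $1/\e$, with $\e$ small. We compare laws instead, as in the relative entropy method \cite{Yau,JW}. Three modifications are needed.

First, the product reference measure is multiplied by the Gibbs weight of the modulated Coulomb energy. This turns all terms of size $1/\e$ into dissipation. The idea comes from the modulated free energy of \cite{BJW,RS}, and its kinetic form for one species appears in \cite{FW}.

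Second, the remaining error contains the Coulomb force, which has no exponential moments. We therefore replace the entropy by the integral of a power of the relative density, continued linearly above a threshold. The power decreases in time, as in Gross's argument \cite{Gross}. Errors are then only tested against bounded densities.

Third, the planar Coulomb force just fails to be square integrable. Its ion-electron part is absorbed by the dissipation. Its ion-ion part is removed by a corrector built from the Fourier multiplier used in averaging lemmas \cite{GLPS}. Velocity averaging was applied to the planar problem, in a different way, in \cite{DJ}.

\subsection{Main Results}

\paragraph{Notation.}
The torus has unit volume, $d\in\{2,3\}$, and $\jb v=(1+|v|^2)^{1/2}$. Let $\Theta_s$ be the heat kernel of $\TT^d$. For $0\le r\le1$ set
\[
G_r=\int_{r^2}^\infty(\Theta_s-1)\dd s,\qquad K_r=-\nabla G_r .
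\]
Then $G=G_0$ is the Green's function of $-\Delta$ and $K=K_0$ is the Coulomb force. For $r>0$ the kernel $G_r$ is smooth and positive definite, and $r$ is its cut-off radius. We have $|\nabla^kG_r(x)|\le C_k(|x|+r)^{2-d-k}$, with a logarithmic bound instead when $d=2$ and $k=0$.

\subsubsection{Particle Dynamics}

\begin{definition}[Two species]\label{def:two}
Let $\e,r>0$ and let $\beta_1,\dots,\beta_N$ be independent Brownian motions. The ions $(X_i,V_i)_{i\le N}$ and electrons $(Y_k)_{k\le N}$ solve
\begin{equation}\label{eq:two}
\begin{cases}
\dot X_i=V_i,\qquad
\dot V_i=\dfrac1N\displaystyle\sum_{j\ne i}K_r(X_i-X_j)-\dfrac1N\sum_kK_r(X_i-Y_k),\\[2mm]
\dd Y_k=\dfrac1{\e N}\Big(\displaystyle\sum_{l\ne k}K_r(Y_k-Y_l)-\sum_iK_r(Y_k-X_i)\Big)\dd t+\sqrt{2/\e}\,\dd\beta_k .
\end{cases}
\end{equation}
\end{definition}

The electrons have no inertia, and they are in contact with a heat bath at unit temperature. Their relaxation time is $\e$. The second model is the point-charge system written down in \cite{GP}.

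\begin{definition}[Point ions]\label{def:point}
Let $d=2$ and $\mu_X=\frac1N\sum_j\delta_{X_j}$. The ions solve
\begin{equation}\label{eq:point}
\dot X_i=V_i,\qquad \dot V_i=\frac1N\sum_{j\ne i}K(X_i-X_j)-K*e^{\Phi_N}(X_i),\qquad -\Delta\Phi_N=\mu_X-e^{\Phi_N}.
\end{equation}
\end{definition}

\subsubsection{Selection of Initial Data}

At time zero all particles are independent of each other and of the Brownian motions. Each ion has law $f_0$ and each electron has law $n_0$.

\begin{hyp}\label{hyp}
The probability densities $f_0$ and $n_0$ are smooth and positive, and for some exponents $m_k$,
\begin{equation}\label{eq:hyp}
f_0\le Ce^{-c|v|^2},\qquad |\nabla\log f_0|\le C\jb v^2,\qquad |\nabla^k\log f_0|\le C_k\jb v^{m_k}\quad(k\ge2).
\end{equation}
\end{hyp}

Finite sums of local Maxwellians with smooth parameters satisfy \eqref{eq:hyp}. No compatibility between $f_0$ and $n_0$ is required. By \cite{GPI21}, the system \eqref{eq:vpme} has a unique global solution with $\bar\rho$ bounded on bounded time intervals.

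\subsubsection{Mean-Field Dynamics}

The intermediate system between \eqref{eq:two} and \eqref{eq:vpme} is
\begin{equation}\label{eq:hybrid}
\partial_tf+v\cdot\nabla_xf-\nabla\Phi\cdot\nabla_vf=0,\qquad
\e\partial_tn=\div(\nabla n-n\nabla\Phi),\qquad \Phi=G_r*(\rho-n),
\end{equation}
with $\rho=\int f\dd v$ and data $(f_0,n_0)$. As $G_r$ is smooth, it has a global smooth solution. We write
\[
u=\e^{-1}\nabla(\Phi-\log n),\qquad\text{so that}\qquad \partial_tn+\div(nu)=0 .
\]

\begin{thm}\label{thm:pde}
Let Assumption~\ref{hyp} hold and let $T>0$. There is $\e_0>0$ such that the following hold on $[0,T]$, uniformly in $\e,r\in(0,\e_0]$.
\begin{enumerate}[(i)]
\item The density $f(t)$ satisfies bounds of the form \eqref{eq:hyp}, and $\|\Phi\|_{C^k}+\|\log n\|_{C^k}\le C_k$ for every $k$. The same is true of $(\bar f,\bar\Phi,e^{\bar\Phi})$.
\item $\|u(t)\|_{C^1}\le\kappa(t):=C(1+\e^{-1}e^{-ct/\e})$.
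\item $\|f-\bar f\|_{L^1}\le C(\e+r^2)$ and $\|n-e^{\bar\Phi}\|_{L^1}\le C(\e+r^2+e^{-ct/\e})$.
\end{enumerate}
\end{thm}

\subsubsection{Derivation of the Ionic Vlasov-Poisson System}

\begin{thm}\label{thm:main}
Let Assumption~\ref{hyp} hold and let $T>0$. There are $C,c,\e_0>0$ with the following property. Let $N\ge2$ and $\e,r\in(0,\e_0]$. If $d=3$, assume also that $r\ge CN^{-1/3}$. Then for $t\le T$ and $k\le N$, the law $F_k(t)$ of $k$ ions and $k$ electrons in \eqref{eq:two} satisfies
\[
\big\|F_k(t)-\bar f(t)^{\otimes k}\otimes(e^{\bar\Phi(t)})^{\otimes k}\big\|_{L^1}\le Ck\big(\delta_N+\e+r^2+e^{-ct/\e}\big),\qquad
\delta_N=\begin{cases}N^{-c}&d=2,\\ (Nr)^{-1/2}&d=3.\end{cases}
\]
For the law of the $k$ ions alone, the term $e^{-ct/\e}$ may be omitted.
\end{thm}

When $d=2$ there is no lower bound on $r$. In particular, the estimate passes to every weak limit of the laws as $r\to0$ with $N$ and $\e$ fixed.

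\begin{thm}\label{thm:point}
Let $d=2$. The system \eqref{eq:point} has a unique global solution from every configuration with distinct positions. If $f_0$ satisfies Assumption~\ref{hyp} and $T>0$, there are $C,c>0$ such that the law $F_k(t)$ of $k$ ions satisfies
\[
\|F_k(t)-\bar f(t)^{\otimes k}\|_{L^1}\le CkN^{-c}\qquad(t\le T,\ k\le N).
\]
\end{thm}

Both theorems follow from a comparison of the full $N$-particle laws. Define
\begin{equation}\label{eq:BL}
(B,L)=(1,\log N)\quad\text{if }d=2,\qquad (B,L)=(1/r,\,Nr^2)\quad\text{if }d=3 .
\end{equation}
Let $F(t)$ be the law of all the particles. Let $P(t)=f(t)^{\otimes N}\otimes n(t)^{\otimes N}$ for \eqref{eq:two}, and $P(t)=\bar f(t)^{\otimes N}$ for \eqref{eq:point}.

\begin{thm}\label{thm:compare}
In the setting of Theorem~\ref{thm:main} or Theorem~\ref{thm:point}, for every $t\le T$ and every Borel set $A$,
\begin{equation}\label{eq:compare}
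F(t)(A)\le e^{CB}\big(P(t)(A)^c+e^{-cL}\big).
\end{equation}
\end{thm}

Thus, when $d=2$, every event that is unlikely for independent particles is unlikely for the interacting system. For example, empirical averages of bounded functions fluctuate at the optimal order $N^{-1/2}$.

\begin{remark}[Limitations]
We do not remove the cut-off in three dimensions. Some regularisation of the ion-electron attraction is unavoidable there, since $e^{G/N}$ is not integrable. Our radius is only marginally smaller than that of \cite{GP}, and it is larger than the radius reached in \cite{FHP} for the one-species electron model. Also, the thermalization in \eqref{eq:two} is caused by a heat bath. We do not derive it from collisions among the electrons.
\end{remark}

\subsection{Structure of the Paper}

Section~\ref{sec:pot} analyses the Poisson-Boltzmann equation with point sources. Section~\ref{sec:conc} gives concentration estimates for independent particles. Section~\ref{sec:mfl} proves Theorems~\ref{thm:main}--\ref{thm:compare}. Theorem~\ref{thm:pde} is used throughout, and is proved independently in Section~\ref{sec:pde}.

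\paragraph{Notation.}
Constants $C,c>0$ may depend on $d,T,f_0,n_0$, but never on $N,\e,r,t$. We assume that $N$ is large, since the estimates above are trivial for bounded $N$. We take $\kappa\ge1$, and note that $\int_0^T\kappa\dd t\le C$ and $\e\kappa\le C$.

\section{Analysis of the Potential}\label{sec:pot}

This section concerns \eqref{eq:point}, so $d=2$. We show that the electrons respond linearly to the fluctuations of the ions, up to an error of order $1/N$.

\begin{prop}\label{prop:lin}
There is a uniformly bounded kernel $K^1(t,x,x')$ such that the force in \eqref{eq:point} satisfies
\begin{equation}\label{eq:lin}
\dot V_i+\nabla\bar\Phi(X_i)=\frac1N\sum_{j\ne i}K(X_i-X_j)-K*\bar\rho(X_i)+\int K^1(X_i,x')\dd(\mu_X-\bar\rho)(x')-\nabla\eta(X_i),
\end{equation}
where $\eta$ depends on $t$ and on the configuration. If the positions are independent with law $\bar\rho(t)$, then $\EE\|\eta\|_{W^{2,3}}^m\le C_mN^{-m}$ for every $m\ge1$.
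\end{prop}

We shall use the following elliptic estimate several times:
\begin{equation}\label{eq:ell}
-\Delta\eta+V\eta=g,\quad V\ge c,\quad\|V\|_{L^{12}}\le C\qquad\Longrightarrow\qquad\|\eta\|_{W^{2,3}}\le C\|g\|_{L^3}.
\end{equation}
Indeed, testing with $\eta$ bounds $\eta$ in $H^1\subset L^4$. Hence $V\eta$ is bounded in $L^3$, and elliptic regularity applies. Recall also that $W^{2,3}\subset C^1$.

\begin{lemma}\label{lem:pb}
For every configuration there is a unique solution $\Phi_N=G*\mu_X+\hat\Phi$ with $\hat\Phi\in W^{2,12}$, and $\|\hat\Phi\|_{W^{2,12}}\le C$. The system \eqref{eq:point} generates a global volume-preserving flow on the configurations with distinct positions.
\end{lemma}

\begin{proof}
Put $h=e^{G*\mu_X}$. Then $h\ge c$. Since $G=-\frac1{2\pi}\log|x|+O(1)$ and $12<4\pi$, Jensen's inequality gives $\int h^{12}\le\int e^{12G}\le C$. The equation for $\hat\Phi$ is $\Delta\hat\Phi=he^{\hat\Phi}-1$. A large constant is a supersolution, and $-G*h/\int h-C$ is a subsolution. This gives a solution with $|\hat\Phi|\le C$, hence bounded in $W^{2,12}$. It is unique by monotonicity. The electron force is $-\nabla\hat\Phi$, and it is uniformly bounded.

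We check that $X\mapsto\nabla\hat\Phi(X_i)$ is locally Lipschitz where the positions are distinct. For $X'$ near $X$, choose a diffeomorphism $\tau$ which equals translation by $X'_j-X_j$ near each $X_j$, with $\|\tau-\mathrm{id}\|_{C^2}=O(|X'-X|)$. Then $h'\circ\tau=h\,(1+O(|X'-X|))$. Therefore $\hat\Phi'\circ\tau$ solves the equation of $\hat\Phi$ up to an error $O(|X'-X|)$ in $L^3$. By \eqref{eq:ell}, the difference of these two functions is $O(|X'-X|)$ in $C^1$. Evaluating gradients at $X_i$ proves the claim.

Finally, the derivative of $\frac12\sum_i|V_i|^2+\frac1N\sum_{i<j}G(X_i-X_j)$ is at most $C\sum_i|V_i|$ in absolute value. This excludes collisions and blow-up in both time directions. The vector field is divergence free, so the flow preserves volume.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lin}]
Let $\bar n=e^{\bar\Phi}$. The Green's function of $-\Delta+\bar n$ is $G(x-x')+G^1(x,x')$, where $(-\Delta_x+\bar n)G^1=1-\bar nG(\cdot-x')$. By \eqref{eq:ell}, $G^1$ and $K^1=-\nabla_xG^1$ are bounded. Set
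\[
\varphi=(-\Delta+\bar n)^{-1}(\mu_X-\bar\rho),\qquad\eta=\Phi_N-\bar\Phi-\varphi .
\]
Then $\hat\Phi=\bar\Phi-G*\bar\rho+\int G^1(\cdot,x')\dd(\mu_X-\bar\rho)(x')+\eta$. This gives \eqref{eq:lin}, and shows that $|\eta|\le C$. Moreover $\varphi\ge-C$, $\|e^\varphi\|_{L^{12}}\le C$, and
\[
-\Delta\eta+\bar ne^\varphi\,\frac{e^\eta-1}{\eta}\,\eta=-\bar n(e^\varphi-1-\varphi).
\]
By \eqref{eq:ell}, $\|\eta\|_{W^{2,3}}\le C\|\varphi^2e^\varphi\|_{L^3}\le C\|\varphi\|_{L^8}^2$. For each $x$, $\varphi(x)$ is an average of $N$ independent centred variables with bounded moments of every order. Hence $\EE|\varphi(x)|^m\le C_mN^{-m/2}$, and the result follows by integrating in $x$.
\end{proof}

\section{Concentration Estimates for Empirical Means}\label{sec:conc}

In this section the particles are independent, with joint law $P(t)$. We write $\EE$ and $\|\cdot\|_q$ for expectations and norms under this law, and $\EE_i$ for integration over particle $i$ alone.

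Label the ions $1,\dots,N$ and the electrons $N+1,\dots,2N$. Particle $i$ has state $\xi_i$, position $x_i$, law $\pi_i\in\{f,n\}$, and charge $e_i$, equal to $1$ for ions and $-1$ for electrons. For \eqref{eq:point}, omit the electrons and replace $f$ by $\bar f$. With $\zeta=\frac1N\sum_ie_i(\delta_{\xi_i}-\pi_i)$, define for a kernel $h(\xi,\xi')$
\[
\jb h_i=\int h(\xi_i,\xi')\dd\zeta(\xi'),\qquad[h]=N\iint h\dd\zeta\dd\zeta,
\]
where \emph{all self-interaction terms $h(\xi_i,\xi_i)$ are omitted}. We write $\|h\|_q=\max_{i\ne j}\|h(\xi_i,\xi_j)\|_q$.

A function of several particles is \emph{canonical} if it has mean zero in each of them separately. Expanding the definition gives
\begin{equation}\label{eq:hoeff}
[h]=\frac1N\sum_{i\ne j}h_{ij}+\frac1N\sum_i\ell_i(\xi_i),\qquad h_{ij}=e_ie_j(1-\EE_i)(1-\EE_j)h(\xi_i,\xi_j),
\end{equation}
where $h_{ij}$ is canonical and $\ell_i(\xi)=\iint h\dd\pi_i\dd\pi_i-\int(h(\xi,\cdot)+h(\cdot,\xi))\dd\pi_i$.

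\begin{definition}\label{def:tame}
A random variable $Z$, depending on $N,\e,r,t$, is \emph{tame} if $Z=Z'+Z''$ with
\[
\EE e^{|Z'|/C}\le e^B,\qquad\|Z''\|_{3/2}\le Ce^{-cL},
\]
where $B,L$ are given by \eqref{eq:BL} and $C,c$ are uniform.
\end{definition}

Sums of tame variables are tame. So is the product of a tame variable and a uniformly bounded one.

\subsection{Moment Inequalities}

\begin{lemma}\label{lem:mom}
\begin{enumerate}[(i)]
\item Let $1\le q\le2$ and $j\le3$. A sum of canonical functions over $j$-tuples of distinct particles, each of $L^q$ norm at most $\sigma$, has $L^q$ norm at most $C\sigma N^{j/q}$. In particular,
\begin{equation}\label{eq:Lq}
\|[h]\|_q\le CN^{2/q-1}\|h\|_q .
\end{equation}
\item If $h_{ij}(\xi_i,\xi_j)$ are canonical and $2\le m\le N$, then
\[
\Big\|\frac1N\sum_{i\ne j}h_{ij}\Big\|_m\le Cm\Big(\max\|h_{ij}\|_2+\sqrt{m/N}\,\max\|h_{ij}\|_\infty\Big).
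\]
\item Let $m_0\ge4$, and suppose that $\|Z\|_m\le\sigma(B+m)$ for $2\le m\le m_0$. Then $Z=Z'+Z''$ with $\EE e^{|Z'|/(C\sigma)}\le e^B$ and $\|Z''\|_2\le C\sigma Be^{-m_0/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Martingale differences satisfy $\EE|\sum d_i|^q\le2\sum\EE|d_i|^q$, see \cite{vBE}. Group the terms by their largest index, apply this inequality, condition on that particle, and repeat.

(ii) We have
\begin{equation}\label{eq:decouple}
\sum_{i\ne j}h_{ij}=4\operatorname*{average}_{I}\sum_{i\in I,\,j\notin I}h_{ij},
\end{equation}
where $I$ ranges over all sets of indices. Each inner sum involves two independent families of at most $2N$ variables. For such sums, the tail inequality of Gin\'e, Lata{\l}a and Zinn \cite[Theorem 3.3]{GLZ} implies that the $L^m$ norm is at most
\[
C\Big(m\big({\textstyle\sum}\EE h_{ij}^2\big)^{1/2}+\big(m^{3/2}N^{1/2}+m^2\big)\max\|h_{ij}\|_\infty\Big).
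\]
Dividing by $N$ gives (ii).

(iii) By Markov's inequality, $|Z|>e\sigma(B+m)$ has probability at most $e^{-m}$ for $2\le m\le m_0$. Take $Z'=Z\mathbf 1_{\{|Z|\le e\sigma(B+m_0)\}}$. Integrating the tail bounds $Z'$, and H\"older's inequality with $\|Z\|_4$ bounds $Z''$.
\end{proof}

\subsection{Two- and Three-Particle Sums in Two Dimensions}

\begin{prop}\label{prop:pair}
Let $d=2$ and $q>2$. Let $Z=[h]$ with $\|h\|_q\le\sigma$, or let $Z=\frac1N\sum_{i\ne j}h_{ij}$ with canonical $h_{ij}$ and $\|h_{ij}\|_q\le\sigma$. Then $Z=Z'+Z''$, where
\[
\EE e^{|Z'|/(C\sigma)}\le e,\qquad\|Z''\|_2\le C\sigma N^{-c_q}
\]
for some $c_q>0$. In particular $Z/\sigma$ is tame.
\end{prop}

\begin{proof}
The last sum in \eqref{eq:hoeff} has mean $O(\sigma)$ and standard deviation $O(\sigma N^{-1/2})$. So it suffices to treat canonical sums. Split $h_{ij}$ according to whether $|h_{ij}|\le\sigma N^{1/4}$, and apply $(1-\EE_i)(1-\EE_j)$ to both parts. The large parts have $L^2$ norm at most $C\sigma N^{-(q-2)/8}$, and by Lemma~\ref{lem:mom}(i) so does their normalised sum. By Lemma~\ref{lem:mom}(ii), the normalised sum of the bounded parts has $L^m$ norm at most $C\sigma m$ for $m\le N^{1/2}$. Now apply Lemma~\ref{lem:mom}(iii).
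\end{proof}

\begin{prop}\label{prop:triple}
Let $d=2$ and $\|A\|_7\le C$. Suppose that either $\|A'\|_7\le C$ or $|A'(\xi,\xi')|\le C/|x-x'|$. Then $\sum_i\jb A_i\cdot\jb{A'}_i$ is tame.
\end{prop}

\begin{proof}
Write $\jb A_i=\frac1N\sum_{j\ne i}A_{ij}-\frac1N\bar A_i$, where $A_{ij}=e_j(1-\EE_j)A(\xi_i,\xi_j)$ and $\bar A_i=e_i\int A(\xi_i,\cdot)\dd\pi_i$. Do the same for $A'$. For distinct $i,j,k$ we have
\begin{equation}\label{eq:three}
\|A_{ij}\cdot A'_{ij}\|_{3/2}+\|A_{ij}\cdot A'_{ik}\|_{7/4}+\|\EE_i(A_{ij}\cdot A'_{ik})\|_3\le C .
\end{equation}
If $A'\in L^7$, this is H\"older's inequality. Otherwise $|A'_{ik}|\le C/|x_i-x_k|$, and the spatial densities are bounded. The first bound then uses $\|A'_{ij}\|_{21/11}\le C$. For the second, integrate in $\xi_k$ first. For the third, use $|\EE_i(A_{ij}\cdot A'_{ik})|^3\le C\,\EE_i(|A_{ij}|^3/|x_i-x_k|)$ and integrate in $\xi_k$.

Now expand the sum. By Lemma~\ref{lem:mom}(i), applied in $j$ for each $i$, the terms containing $\bar A_i$ or $\bar A'_i$ are $O(N^{-1/3})$ in $L^{3/2}$. Next, decompose each term of $N^{-2}\sum_{i\ne j}A_{ij}\cdot A'_{ij}$ into a constant and canonical functions of one and two particles. This shows that the sum is a bounded constant plus $O(N^{-1/3})$ in $L^{3/2}$.

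There remains $N^{-2}\sum A_{ij}\cdot A'_{ik}$ over distinct $i,j,k$. The functions $(1-\EE_i)(A_{ij}\cdot A'_{ik})$ are canonical in three particles, and contribute $O(N^{-2/7})$ in $L^{7/4}$. The rest equals $\frac1N\sum_{j\ne k}h_{jk}$, where $h_{jk}=\frac1N\sum_{i\ne j,k}\EE_i(A_{ij}\cdot A'_{ik})$ is canonical and bounded in $L^3$. It is tame by Proposition~\ref{prop:pair}.
\end{proof}

\subsection{The Coulomb Force in Three Dimensions}

\begin{prop}\label{prop:3d}
Let $d=3$ and $Nr^3\ge1$. Let $\ba(\xi)$ be a vector field with $|\ba|\le C\jb v^2$ on ions and $|\ba|\le\kappa$ on electrons. Then $[G_r]$ and $\kappa^{-1}[\ba(\xi)\cdot K_r(x-x')]$ are tame.
\end{prop}

\begin{proof}
Since $B\le L$, by Lemma~\ref{lem:mom}(iii) it suffices to bound the $L^m$ norms by $C(B+m)$ for $2\le m\le L$. In both cases the last sum in \eqref{eq:hoeff} satisfies this bound, because $\|\jb v^2\|_m\le Cm$. For $[G_r]$, use Lemma~\ref{lem:mom}(ii) with $\|G_r\|_2\le C$ and $\sqrt{m/N}\,\|G_r\|_\infty\le C$.

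For the force, by \eqref{eq:decouple} it suffices to bound, for a fixed set $I$,
\[
U=\sum_{i\in I}e_i(1-\EE_i)\big(\ba(\xi_i)\cdot\mc E(x_i)\big),\qquad\mc E=\frac1N\sum_{j\notin I}e_j(1-\EE_j)K_r(\cdot-x_j).
\]
The Gaussian bound on $f$ gives $\EE_i|\ba\cdot\mc E|^l\le(C\kappa)^l\,l!\,\|\mc E\|_{L^2}^2\|\mc E\|_{L^\infty}^{l-2}$ for $l\ge2$. Bernstein's inequality, applied conditionally on $\mc E$, therefore yields
\[
\kappa^{-1}\|U\|_m\le C\sqrt m\,\big\|N\|\mc E\|_{L^2}^2\big\|_m^{1/2}+Cm\big\|\|\mc E\|_{L^\infty}\big\|_m .
\]
Expand $N\|\mc E\|_{L^2}^2$. Its diagonal part is at most $C\|K_r\|_{L^2}^2\le C/r$. Its off-diagonal part is a canonical sum built from $G_{\sqrt2r}$, and so has $L^m$ norm at most $Cm$ as above.

For fixed $x$, Bernstein's inequality gives $\|\mc E(x)\|_L\le C\sqrt{L/(Nr)}+CL/(Nr^2)\le C$. Also $|\nabla\mc E|\le Cr^{-3}\le CN$. A grid of $N^3$ points then gives $\|\|\mc E\|_{L^\infty}\|_L\le CN^{3/L}\le C$, because $L\ge N^{1/3}$. Hence $\kappa^{-1}\|U\|_m\le C(m+1/r)$.
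\end{proof}

\subsection{The Modulated Gibbs Weight}

The modulated energy of the two species is $\mc M=\frac12[G_r]$. It is not bounded below uniformly in $r$, because ions and electrons attract.

\begin{prop}\label{prop:gibbs}
The variable $\mc M$ is tame, and $\|e^{-\mc M}\|_5\le e^{CB}$.
\end{prop}

\begin{proof}
Tameness follows from Propositions~\ref{prop:pair} and~\ref{prop:3d}. For a positive definite kernel $g(x-x')$, restoring the omitted diagonal gives Onsager's bound $[g]\ge-2g(0)$. If $d=3$, this gives $\mc M\ge-C/r$, as required.

Let $d=2$. Fix a small constant $\delta$, and put $r_1=\max(r,N^{-1/2})$ and $r_2=\max(r,\delta)$. Write
\[
G_r=G_{r_2}+g_2+g_3,\qquad g_2=G_{r_1}-G_{r_2},\qquad g_3=G_r-G_{r_1}.
\]
First, $[G_{r_2}]\ge-C_\delta$. Next, $g_2$ is positive definite, with $\|g_2\|_{L^\infty}\le C\log N$ and $\|g_2\|_{L^2}\le C\delta$. Thus $[g_2]\ge-C\log N$. By Lemma~\ref{lem:mom}(ii), the event $[g_2]<-C-C\delta m$ has probability at most $e^{-m}$ for $2\le m\le(\log N)^2$. These two bounds give $\EE e^{-5[g_2]}\le C$ if $\delta$ is small enough.

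Finally, $g_3$ differs by a constant of size at most $1/N$ from $g_+=\int_{r^2}^{r_1^2}\Theta_s\dd s\ge0$, and $\int g_+\le1/N$. Dropping the repulsive terms gives
\[
[g_3]\ge-C-\frac2N\sum_{i\le N<k}g_+(x_i-x_k).
\]
Condition on the ions, use the independence of the electrons, and apply Jensen's inequality to the average over $i$. We obtain
\[
\EE e^{-5[g_3]}\le C\Big(1+\|n\|_{L^\infty}\int(e^{10g_+}-1)\dd x\Big)^N .
\]
Now $g_+(x)\le\frac1{2\pi}\log_+\frac1{\sqrt N|x|}+Ce^{-cN|x|^2}$ and $10<4\pi$, so the integral is at most $C/N$. The Cauchy-Schwarz inequality then gives $\EE e^{-5\mc M}\le C$.
\end{proof}

\section{The Mean-Field Limit}\label{sec:mfl}

Let $\bb$ be the vector field on the $N$-particle phase space under which the ions follow their true equations of motion, while each electron moves with the \emph{mean} velocity $u$. Put $D_t=\partial_t+\bb\cdot\nabla$. The subscript $Y$ denotes differentiation in the electron positions. For \eqref{eq:point} there are no such variables, $\kappa=1$, and $\Phi$ means $\bar\Phi$.

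\subsection{A Truncated Entropy}

\begin{prop}\label{prop:entropy}
Let $Q>0$ be a function of time and of the configuration, smooth in the configuration and $C^1$ in time. Put $\psi=F/Q$, and define $\mc D$ by $\partial_tQ+\div(\bb Q)=-\mc DQ$. Suppose that
\begin{equation}\label{eq:FP}
\partial_tF+\div(\bb F)=\e^{-1}\div_Y(Q\nabla_Y\psi),
\end{equation}
where the right-hand side is zero for \eqref{eq:point}. Suppose also that:
\begin{enumerate}[(a)]
\item $\|Q/P\|_4\le e^{CB}$ on $[0,T]$;
\item $\log\psi(0)$ is tame;
\item $\mc D=\mc R+Q^{-1}\div_Y(Q\Psi)$, where $Z:=\kappa^{-1}(|\mc R|+\e|\Psi|^2)$ is tame.
\end{enumerate}
Then \eqref{eq:compare} holds.
\end{prop}

\begin{proof}
Let $\Lambda=e^{cL/2}$, where $c$ is admissible in Definition~\ref{def:tame} for both (b) and (c). For $p\in(1,2]$, let $\phi_p(s)=s^p$ on $[0,\Lambda]$, continued by its tangent line for $s>\Lambda$. With $\hat s=\min(s,\Lambda)$, direct computation gives
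\begin{equation}\label{eq:phi}
s\phi_p'-\phi_p=(p-1)\hat s^p,\qquad\partial_p\phi_p\ge\hat s^p\log\hat s,\qquad s\hat s^{p-1}\le\phi_p\le2s\hat s^{p-1}.
\end{equation}
Let $p(t)$ be a decreasing function to be chosen, and set $J=\int\phi_p(\psi)Q$ and $\omega=\hat\psi^p$. By \eqref{eq:FP} and \eqref{eq:phi},
\begin{equation}\label{eq:J}
\dot J\le\frac{\dot p}p\int\omega\log\omega\;Q+(p-1)\int\omega\mc DQ-\frac{p(p-1)}\e\int_{\{\psi<\Lambda\}}\psi^{p-2}|\nabla_Y\psi|^2Q .
\end{equation}
For \eqref{eq:two} this computation is classical: the coefficients are smooth, $F$ is smooth and positive with Gaussian decay in the velocities, and $\phi_p(\psi)Q\le2\Lambda F$. For \eqref{eq:point}, $F$ is constant along the flow of Lemma~\ref{lem:pb}, so $D_t\log\psi=\mc D$. Then \eqref{eq:J} follows by differentiating $\phi_p(\psi)/\psi$ along trajectories and averaging.

Integrate the term containing $\Psi$ by parts. Since $\nabla_Y\omega=p\psi^{p-1}\mathbf 1_{\{\psi<\Lambda\}}\nabla_Y\psi$, Young's inequality and the last term of \eqref{eq:J} give
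\[
\dot J\le\frac{\dot p}p\int\omega\log\omega\;Q+(p-1)\kappa\int\omega ZQ .
\]
Write $Z=Z'+Z''$. By (a) and H\"older's inequality, $\int\omega|Z''|Q\le\Lambda^2\|Z''\|_{3/2}\|Q/P\|_3\le e^{CB}$. Similarly, $\int e^{|Z'|/C_0}Q\le e^{CB}$ for some $C_0$. Put $j=\int\omega Q\le J$. The entropy inequality gives
\[
\frac1{C_0}\int\omega|Z'|Q\le\int\omega\log\omega\;Q-j\log j+j\log\int e^{|Z'|/C_0}Q\le\int\omega\log\omega\;Q+1+CBJ .
\]
Choose $\dot p=-C_0\kappa\,p(p-1)$. The integrals of $\omega\log\omega$ cancel, and $\dot J\le C\kappa(BJ+e^{CB})$. Moreover $1-1/p(t)=(1-1/p(0))\exp(-C_0\int_0^t\kappa)$, so $p-1$ stays bounded below on $[0,T]$.

Since $F(0)=P(0)$, we have $J(0)\le2\EE\hat\psi(0)^{p(0)-1}$. Split $\log\psi(0)=Z_0'+Z_0''$ by (b), and take $p(0)-1$ to be a small constant. Considering separately the event $|Z_0''|>1$, we find
\[
J(0)\le C\,\EE e^{(p(0)-1)|Z_0'|}+2\Lambda\,\EE|Z_0''|\le e^{CB}.
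\]
By Gr\"onwall's lemma, $J\le e^{CB}$ on $[0,T]$.

Finally, for $1\le\lambda\le\Lambda$, \eqref{eq:phi} gives $F(\psi>\lambda)\le J\lambda^{1-p}$. Hence
\[
F(A)\le\lambda Q(A)+J\lambda^{1-p}\le e^{CB}\big(\lambda P(A)^{3/4}+\lambda^{1-p}\big).
\]
The choice $\lambda=\min(\Lambda,P(A)^{-1/2})$ proves \eqref{eq:compare}.
\end{proof}

\subsection{A Corrector for the Ion-Ion Interaction}

Let $\mc T$ denote the derivative along the mean-field motion. Thus $\mc T=\partial_t+v\cdot\nabla_x-\nabla\Phi\cdot\nabla_v$ on ions and $\mc T=\partial_t+u\cdot\nabla_x$ on electrons. On a kernel, both variables are moved. Let $\delta E_i$ be the true force on ion $i$ minus the mean force $-\nabla\Phi(x_i)$. For a smooth symmetric kernel,
\begin{equation}\label{eq:transport}
D_t[h]=[\mc Th]+2\sum_{i\le N}\jb{\nabla_vh}_i\cdot\delta E_i .
\end{equation}
Indeed, the laws $\pi_i$ are transported by the mean-field motion, so the first term is the derivative obtained if the particles follow that motion too. The second term corrects the ion accelerations, since $\nabla_{v_i}[h]=2\jb{\nabla_vh}_i$.

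\begin{prop}\label{prop:corr}
Let $d=2$ and $r\ge0$. Let $\ba$ be a smooth vector field on the ion phase space, such that $\ba$, $\nabla_v\ba$ and $\mc T\ba$ are bounded by $C\jb v^m$ for some $m$. Set
\[
\mc C_{\mathrm{ii}}=\tfrac12\big[(\ba-\ba')\cdot K_r(x-x')\big],
\]
where $\ba'=\ba(\xi')$ and the kernel is restricted to pairs of ions. There is a function $\mc W$ of time and the ion variables with $\EE e^{20|\mc W|}\le C$, and a kernel $A$ with $\|A\|_7\le C$, such that
\[
\mc C_{\mathrm{ii}}+D_t\mc W+\vartheta\sum_{i\le N}\jb A_i\cdot\delta E_i\quad\text{is tame,}
\]
for some random variable $\vartheta\in[0,1]$.
\end{prop}

\begin{proof}
Let $\bar r=\max(r,N^{-2})$, and let $M\ge1$ be a constant to be chosen. Define $\Gamma(x,w)$ and $R(x,w)$, for $w\in\R^2$, by their Fourier coefficients at $k\in\mathbb Z^2\setminus\{0\}$:
\[
\hat\Gamma(k,w)=\frac{\hat K_{\bar r}(k)}{M|k|^{7/8}+2\pi ik\cdot w},\qquad\hat R(k,w)=M|k|^{7/8}\hat\Gamma(k,w).
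\]
These functions are real and smooth, $\Gamma(-x,-w)=-\Gamma(x,w)$, and $w\cdot\nabla_x\Gamma=K_{\bar r}-R$. Since $|\hat K_{\bar r}|\le C/|k|$, we have $|\hat\Gamma|\le CM^{-1}|k|^{-15/8}$ and $|\nabla_w\hat\Gamma|\le C|k|^{-7/4}$. Both sequences lie in $\ell^{7/6}$. By the Hausdorff-Young inequality,
\begin{equation}\label{eq:Gamma}
\sup_w\|\Gamma(\cdot,w)\|_{L^7}\le C/M,\qquad\sup_w\|\nabla_w\Gamma(\cdot,w)\|_{L^7}\le C .
\end{equation}
Let $q=33/16$. Integrating first in the direction of $k$ gives $\int|\hat R(k,w)|^q\jb w^{-3}\dd w\le CM|k|^{-q-1/8}$. The sequence $|k|^{-1-1/(8q)}$ lies in $\ell^{q'}$, because $q<2+\frac18$. The inequalities of Hausdorff-Young and Minkowski therefore give
\begin{equation}\label{eq:R}
\iint|R(x,w)|^q\jb w^{-3}\dd x\dd w\le C_M .
\end{equation}

On pairs of ions, define the symmetric kernel $h=(\ba-\ba')\cdot\Gamma(x-x',v-v')$. Put $W=-\frac12[h]$ and $A=\nabla_vh$. The Gaussian bound on $f$ absorbs polynomial weights in the velocities. So \eqref{eq:Gamma} gives $\|h\|_7\le C/M$ and $\|A\|_7\le C$. Fix $M$ so large that Proposition~\ref{prop:pair} yields
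\[
W=W'+W'',\qquad\EE e^{20|W'|}\le e,\qquad\|W''\|_2\le CN^{-c_1}.
\]
Let $\lambda=\frac{c_1}{40}\log N$. Take a smooth function $\chi$ with $0\le\chi'\le1$, $|\chi|\le2\lambda$, and $\chi(s)=s$ for $|s|\le\lambda$. Set $\mc W=\chi(W)$ and $\vartheta=\chi'(W)$. Then
\[
\EE e^{20|\mc W|}\le e^{21}+N^{c_1}P(|W''|>1)\le C,\qquad P(|W|>\lambda)\le CN^{-c}.
\]

By \eqref{eq:transport}, the variable in the statement equals
\[
(1-\vartheta)\,\mc C_{\mathrm{ii}}+\vartheta\big(\mc C_{\mathrm{ii}}-\tfrac12[\mc Th]\big).
\]
For $\frac32<s<2$, \eqref{eq:Lq} and H\"older's inequality bound the first term in $L^{3/2}$ by $C_sN^{2/s-1}N^{-c(2/3-1/s)}$. This is a negative power of $N$ if $s$ is close to $2$. For the second term, we compute
\begin{multline*}
(\ba-\ba')\cdot K_r-\mc Th=(\ba-\ba')\cdot(K_r-K_{\bar r})+(\ba-\ba')\cdot R\\
-(\mc T\ba-(\mc T\ba)')\cdot\Gamma+(\ba-\ba')\cdot\big((\nabla\Phi(x)-\nabla\Phi(x'))\cdot\nabla_w\big)\Gamma .
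\end{multline*}
By \eqref{eq:Gamma} and \eqref{eq:R}, the last three kernels are bounded in $L^q$. Their contributions are tame by Proposition~\ref{prop:pair}. Finally $\|K_r-K_{\bar r}\|_{L^{3/2}}\le\int_0^{N^{-4}}\|\nabla\Theta_s\|_{L^{3/2}}\dd s\le CN^{-2/3}$. By \eqref{eq:Lq}, the first kernel contributes $O(N^{-1/3})$ in $L^{3/2}$.
\end{proof}

\subsection{Two Species}

\begin{proof}[Proof of Theorem~\ref{thm:compare} for the system \eqref{eq:two}]
Define $\ba=v+\nabla_v\log f$ on ions and $\ba=u$ on electrons. On ions $\mc T\ba=-\nabla\Phi-\nabla_x\log f$, so Proposition~\ref{prop:corr} applies when $d=2$. When $d=3$, put $\mc W=0$. We apply Proposition~\ref{prop:entropy} with
\[
Q=P\,e^{-\mc M+\mc W}.
\]
Conditions (a) and (b) follow from Proposition~\ref{prop:gibbs}, the bound on $\EE e^{20|\mc W|}$, and H\"older's inequality.

\emph{The fast terms.} Let $\mc H=\frac1{2N}\sum_{i\ne j}e_ie_jG_r(x_i-x_j)$ be the potential energy. The drift of electron $k$ is $-\e^{-1}\nabla_{x_k}\mc H$. For each electron $k$ we have
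\begin{equation}\label{eq:gradM}
\nabla_{x_k}\mc M=\nabla_{x_k}\mc H+\nabla\Phi(x_k)=\jb{K_r}_k .
\end{equation}
Since $\mc W$ does not depend on the electrons, $\nabla_{x_k}\log Q=-\nabla_{x_k}\mc H-\e u(x_k)$. Consequently
\[
\e^{-1}\big(\nabla_{x_k}F+F\nabla_{x_k}\mc H\big)=\e^{-1}Q\nabla_{x_k}\psi-u(x_k)F .
\]
Thus the Fokker-Planck equation of \eqref{eq:two} is exactly \eqref{eq:FP}.

\emph{The error term.} Here $\delta E_i=\jb{K_r}_i$. By \eqref{eq:hybrid}, and because $\int f\nabla_v\log f\dd v=0$,
\[
D_t\log P+\div\bb=\sum_{i\le N}\nabla_v\log f(\xi_i)\cdot\jb{K_r}_i=[\nabla_v\log f\cdot K_r].
\]
By \eqref{eq:transport}, $D_t\mc M=-[\mathbf v\cdot K_r]$, where $\mathbf v=v$ on ions and $\mathbf v=u$ on electrons. Therefore
\[
\mc D=-[\ba\cdot K_r]-D_t\mc W .
\]
If $d=3$, condition (c) holds with $\Psi=0$ by Proposition~\ref{prop:3d}, and the proof is complete.

Let $d=2$. Symmetrise the kernel and split it according to species:
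\[
[\ba\cdot K_r]=\tfrac12[(\ba-\ba')\cdot K_r]=\mc C_{\mathrm{ii}}+\mc C_{\mathrm{ie}}+\mc C_{\mathrm{ee}}.
\]
The kernel of $\mc C_{\mathrm{ee}}$ is bounded by $C\kappa$, since $u$ is Lipschitz. So $\kappa^{-1}\mc C_{\mathrm{ee}}$ is tame by Proposition~\ref{prop:pair}. The variable $\mc C_{\mathrm{ii}}+D_t\mc W$ is tame by Propositions~\ref{prop:corr} and~\ref{prop:triple}.

\emph{The ion-electron term.} Consider kernels whose first variable is an electron $y$ and whose second variable is an ion $z=(x,v)$, extended by zero to other pairs. With this convention $\mc C_{\mathrm{ie}}=[(\ba(z)-u(y))\cdot K_r(x-y)]$. Put $A(y,z)=G_r(x-y)(\ba(z)-u(y))$. Then
\[
n^{-1}\div_y(nA)=(\ba-u)\cdot K_r(x-y)+h',\qquad h'=G_r(x-y)\big((\ba-u)\cdot\nabla\log n-\div u\big),
\]
and $\|A\|_7+\|h'\|_7\le C\kappa$. For each electron $k$, set $\Psi_k=\jb A_k$. The left-hand side above has integral zero against $n(y)\dd y$, and electrons have charge $-1$. Hence
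\[
-\mc C_{\mathrm{ie}}=\sum_{k>N}n(x_k)^{-1}\div_{x_k}\big(n(x_k)\Psi_k\big)+[h']
=Q^{-1}\div_Y(Q\Psi)+\sum_{k>N}\jb A_k\cdot\jb{K_r}_k+[h'],
\]
where the second equality uses \eqref{eq:gradM}. By Propositions~\ref{prop:triple} and~\ref{prop:pair}, the last two terms are tame after division by $\kappa$. By Proposition~\ref{prop:triple}, $\kappa^{-2}|\Psi|^2$ is tame as well. Since $\e\kappa\le C$, condition (c) follows.
\end{proof}

\subsection{Point Ions}

\begin{proof}[Proof of Theorem~\ref{thm:compare} for the system \eqref{eq:point}]
Take $\ba=\nabla_v\log\bar f$, so that $\mc T\ba=-\nabla_x\log\bar f$. Let $\mc W$, $A$ and $\vartheta$ be given by Proposition~\ref{prop:corr} with $r=0$, and put $Q=Pe^{\mc W}$. Conditions (a) and (b) are immediate. We have $\mc D=-\sum_i\ba_i\cdot\delta E_i-D_t\mc W$, where $\ba_i=\ba(\xi_i)$. By \eqref{eq:lin},
\[
\delta E_i=\jb{K+K^1}_i+\epsilon_i,\qquad\epsilon_i=N^{-1}K^1(x_i,x_i)-\nabla\eta(x_i),
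\]
and $\|\epsilon_i\|_m\le C_m/N$ for every $m$. Since $\int\ba\bar f\dd v=0$, it follows that, up to a tame variable,
\[
\mc D=-[\ba\cdot K^1]+\vartheta\sum_i\jb A_i\cdot\jb{K+K^1}_i+\vartheta\sum_i\jb A_i\cdot\epsilon_i-\sum_i\ba_i\cdot\epsilon_i .
\]
The first two terms are tame by Propositions~\ref{prop:pair} and~\ref{prop:triple}. The third is $O(N^{-1/2})$ in $L^{3/2}$, because $\|\jb A_i\|_2\le CN^{-1/2}$. In the fourth, the part containing $K^1$ is a bounded constant plus $O(N^{-1/2})$ in $L^2$.

For the remaining part, use $\nabla\eta=K*\Delta\eta$ to write
\[
\sum_i\ba_i\cdot\nabla\eta(x_i)=\int S\,\Delta\eta\dd x,\qquad S(x)=\sum_i\ba_i\cdot K(x_i-x).
\]
The summands of $S(x)$ are centred, so $\|S(x)\|_{7/4}\le CN^{4/7}$ by Lemma~\ref{lem:mom}(i). By H\"older's inequality and Proposition~\ref{prop:lin}, the integral is $O(N^{-3/7})$ in $L^{3/2}$. Hence $\mc D$ is tame, and Proposition~\ref{prop:entropy} applies.
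\end{proof}

\subsection{Convergence of the Marginals}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:point}]
Global solvability of \eqref{eq:point} is part of Lemma~\ref{lem:pb}. Let $\varphi$ be a measurable function of $k$ ions and $k$ electrons, or of $k$ ions, with $|\varphi|\le1$. Form $m=\lfloor N/k\rfloor$ disjoint groups of this composition. Let $S$ be the average of $\varphi$ over the groups, minus its mean under $P$. Hoeffding's inequality gives $P(|S|>\lambda m^{-1/2})\le2e^{-\lambda^2/2}$. By \eqref{eq:compare} and $|S|\le2$,
\[
\int|S|\dd F\le m^{-1/2}\int_0^\infty\min\big(1,2e^{CB-c\lambda^2/2}\big)\dd\lambda+2e^{CB-cL}\le C\sqrt{kB/N}+2e^{CB-cL}.
\]
The law $F$ is invariant under permutations within each species. So $\int S\dd F$ is the difference between the integrals of $\varphi$ against $F_k$ and against the corresponding marginal of $P$.

If $d=2$, the bound is at most $CkN^{-c}$. If $d=3$ and $L/B=Nr^3$ is large enough, then $e^{CB-cL}\le C/L\le C(Nr)^{-1/2}$, and the bound is at most $Ck(Nr)^{-1/2}$. Taking the supremum over $\varphi$ proves Theorem~\ref{thm:point}. Together with Theorem~\ref{thm:pde}(iii), it also proves Theorem~\ref{thm:main}.
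\end{proof}

\section{Convergence to the Ionic Vlasov-Poisson System}\label{sec:pde}

\begin{proof}[Proof of Theorem~\ref{thm:pde}]
Let $R_0=1+\sup_{t\le T}\|\bar\rho(t)\|_{L^\infty}$. We work on the largest interval $[0,T_1]\subset[0,T]$ on which $\|\rho\|_{L^\infty}\le R_0$. No constant below depends on $T_1$, $\e$ or $r$. We write $s=t/\e$ for the fast time.

\emph{Step 1: regularity.} We have $-\Delta\Phi=\Theta_{r^2}*(\rho-n)\le R_0$, and so
\[
\frac{\dd}{\dd s}\int n^4\le-3\|\nabla(n^2)\|_{L^2}^2+3R_0\int n^4 .
\]
For every $\delta>0$, $\|n^2\|_{L^2}^2\le\delta\|\nabla(n^2)\|_{L^2}^2+C_\delta\|n^2\|_{L^1}^2$. Since $n$ has unit mass, $\|n^2\|_{L^1}^2\le(\int n^4)^{2/3}$. It follows that $\|n\|_{L^4}\le C$, and hence $\|\nabla\Phi\|_{L^\infty}\le C$.

Duhamel's formula reads
\[
n(s)=e^{s\Delta}n_0-\int_0^se^{(s-s')\Delta}\div(n\nabla\Phi)\dd s' .
\]
By the smoothing of the heat semigroup, and its exponential decay on functions of mean zero, this gives
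\[
\sup_t\|n\|_{L^\infty}\le C+C\sup_t\|n\nabla\Phi\|_{L^4},\qquad\sup_t\|n\|_{C^{\sigma+1/2}}\le C_\sigma+C_\sigma\sup_t\|n\nabla\Phi\|_{C^\sigma}\quad(\sigma\ge0).
\]
So $n$ and $\Delta\Phi$ are bounded, and $n$ is H\"older continuous. The equation for $n$ now has bounded coefficients. The comparison principle for $s\le1$, and the parabolic Harnack inequality for $s\ge1$, give $n\ge c$.

The field $\nabla\Phi$ is bounded and log-Lipschitz. So the characteristic flow changes velocities by at most $C$, and is H\"older continuous. Therefore $f\le Ce^{-c|v|^2}$, and $\rho$ is bounded in $C^\sigma$ for some $\sigma\in(0,\frac12)$. This bounds $\Phi$ in $C^{2,\sigma}$. If $\Phi$ is bounded in $C^{k+1,\sigma}$ with $k\ge1$, then the derivative of the flow is bounded in $C^{k-1,\sigma}$. Then $\rho$ and $n$ are bounded in $C^{k,\sigma}$, and $\Phi$ is bounded in $C^{k+2,\sigma}$. By induction, all spatial derivatives of $\Phi$, $\log n$, the flow and $\partial_t\rho=-\div\int vf\dd v$ are bounded. The bounds on $\log f$ follow from the chain rule.

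For \eqref{eq:vpme}, the bound on $\bar\rho$ implies $c\le e^{\bar\Phi}\le C$, by \cite[Section 2]{GP}. The same induction then applies. This proves (i) on $[0,T_1]$.

\emph{Step 2: relaxation of the electrons.} Put $\theta=\log n-\Phi$ and $I=\int n|\nabla\theta|^2$. Then $\partial_sn=\div(n\nabla\theta)$ and $u=-\nabla\theta/\e$. For probability densities $\nu$, consider the strictly convex free energy
\[
\mc F(\nu,t)=\int\nu\log\nu+\frac12\int(\rho-\nu)\,G_r*(\rho-\nu).
\]
Its minimiser $n_*(t)$ is proportional to $e^{\Phi_*}$, where $\Phi_*=G_r*(\rho-n_*)$. Let $\mc G=\mc F(n,t)-\mc F(n_*,t)$, and let $H$ denote relative entropy. Expanding $\mc F$ at $n_*$ gives the first inequality below. Replacing its quadratic part by the tangent at $n$ gives the second:
\[
H(n|n_*)\le\mc G\le H\big(n\,\big|\,e^\Phi/{\textstyle\int}e^\Phi\big)\le CI .
\]
The third is the logarithmic Sobolev inequality for a bounded perturbation of Lebesgue measure on the torus \cite{HS}. By the envelope theorem and Pinsker's inequality, almost everywhere in time,
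\begin{equation}\label{eq:G}
\frac{\dd\mc G}{\dd s}=-I+\e\int(\Phi-\Phi_*)\,\partial_t\rho\le-I+C\e\sqrt{\mc G}\le-\frac12I-c\,\mc G+C\e^2 .
\end{equation}
On the other hand,
\[
\partial_s\theta=\Delta\theta+\nabla\log n\cdot\nabla\theta+G_r*\div(n\nabla\theta)-\e\,G_r*\partial_t\rho .
\]
By Step 1, the last three terms are bounded in $H^3$ by $C\|\nabla\theta\|_{H^3}+C\e$. An energy estimate and interpolation give
\[
\frac{\dd}{\dd s}\|\nabla\theta\|_{H^3}^2\le-c\|\nabla\theta\|_{H^3}^2+CI+C\e^2 .
\]
Add a large multiple of \eqref{eq:G} and apply Gr\"onwall's lemma. We obtain $\|\nabla\theta\|_{H^3}\le C(\e+e^{-ct/\e})$. Since $H^3\subset C^1$, this proves (ii) on $[0,T_1]$.

\emph{Step 3: convergence.} Let $\delta(t)=\e+r^2+e^{-ct/\e}$ and $\tilde\Phi=\Phi+\int\theta$. By Steps 1 and 2, $n=e^{\tilde\Phi}+O(\delta)$ and $-\Delta\tilde\Phi=\rho-n+O(r^2)$, uniformly in $x$. Therefore
\[
-\Delta(\tilde\Phi-\bar\Phi)+e^{\tilde\Phi}-e^{\bar\Phi}=\rho-\bar\rho+O(\delta).
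\]
Both potentials are bounded. Testing with their difference gives $\|\tilde\Phi-\bar\Phi\|_{H^1}\le C(\|\rho-\bar\rho\|_{L^2}+\delta)$.

Let $y=\|\jb v^2(f-\bar f)\|_{L^2}$, which controls $\|f-\bar f\|_{L^1}$ and $\|\rho-\bar\rho\|_{L^2}$. Subtract the two Vlasov equations and use the Gaussian decay of $\nabla_v\bar f$. We find
\[
\dot y\le Cy+C\|\nabla(\Phi-\bar\Phi)\|_{L^2}\le C(y+\delta).
\]
Thus $y\le C\int_0^T\delta\dd t\le C(\e+r^2)$, and (iii) follows on $[0,T_1]$.

Finally, $\rho-\bar\rho$ is bounded in $C^1$ and is $O(\e+r^2)$ in $L^2$. By interpolation, $\|\rho-\bar\rho\|_{L^\infty}\le\frac12$ if $\e_0$ is small enough. By continuity, $T_1=T$.
\end{proof}

\end{document}
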